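\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LD}{L_\Delta}
\newcommand{\eps}{\varepsilon}

\title[Uniqueness and Liouville theorems for the Logarithmic Laplacian]{Uniqueness and sharp Liouville theorems for the Lane--Emden equation of the Logarithmic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

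\begin{document}

\begin{abstract}
We prove that, in every dimension $N$ and for every $0<k<4/N$, the Dirichlet problem for $\LD u=ku\log u$ in a ball has exactly one positive solution. We also show, without energy or decay assumptions beyond those needed to define $\LD u$, that positive entire solutions exist if and only if $k\ge 4/N$. In this last range, critical value included, there are no positive continuous solutions in bounded star-shaped sets.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with uniqueness, existence and nonexistence of positive solutions of
\begin{equation}\label{eq}
\LD u=k\,u\log u,\qquad k>0,
\end{equation}
in dimension $N\ge1$. Here $\LD$ is the Logarithmic Laplacian of Chen and Weth \cite{CW}, the derivative of $(-\Delta)^s$ at $s=0$. Its symbol is $2\log|\xi|$, and
\begin{equation}\label{pointwise}
\LD u(x)=c_N\int_{\R^N}\frac{u(x)\chi_{B_1(x)}(y)-u(y)}{|x-y|^N}\,dy+\rho_Nu(x),\qquad c_N=\frac{2}{|\Sp|},
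\end{equation}
with a dimensional constant $\rho_N\in\R$.

Equation \eqref{eq} is the limit as $s\to0^+$ of the Lane--Emden equations $(-\Delta)^su=u^{1+ks}$, and $k=4/N$ plays the role of the Sobolev exponent. Hern\'andez-Santamar\'ia and Salda\~na \cite{HS} made this precise for the problem
\begin{equation}\label{dir}
\begin{cases}
\LD u=k\,u\log u,\quad u\ge0&\text{in }\Omega,\\
u=0&\text{in }\R^N\setminus\Omega,
\end{cases}
\end{equation}
and found least-energy solutions for $0<k<4/N$. Their regularity and their blow-up as $k\to4/N$ are studied in \cite{GYY}. If the coefficient $k$ is negative, positive bounded solutions are unique by a convexity argument \cite{HLS}. That argument does not apply to $k>0$, where, as far as we know, uniqueness was open even for least-energy solutions in a ball. Our first result settles the case of the ball for all solutions.

\begin{theorem}\label{thm:ball}
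Let $0<k<4/N$ and let $\Omega\subset\R^N$ be a ball. Then \eqref{dir} has exactly one nontrivial weak solution. It is bounded, positive in $\Omega$, radial and radially nonincreasing.
\end{theorem}

The notions of solution and the function spaces are defined in Section \ref{sec:pre}.

For $0<k<4/N$, any sequence of least-energy solutions of the fractional problems with $s\to0^+$ has a subsequence converging in $L^2$ to a least-energy solution of the logarithmic one \cite[Theorem 1.1]{HS}. Theorem \ref{thm:ball} identifies the limit.

\begin{corollary}
Let $0<k<4/N$ and let $\Omega$ be a ball. For small $s>0$, let $u_s\ge0$ be a least-energy solution of $(-\Delta)^su=u^{1+ks}$ in $\Omega$, $u=0$ in $\R^N\setminus\Omega$. Then, as $s\to0^+$, the whole family $u_s$ converges in $L^2$ to the solution of Theorem \ref{thm:ball}.
\end{corollary}

Theorem \ref{thm:ball} is the counterpart of the uniqueness theorem of Gidas, Ni and Nirenberg \cite{GNN} for $-\Delta u=u^p$, whose proof rests on the radial ODE. For the fractional Laplacian, uniqueness of ground states is proved in \cite{FLS} in the whole space and in \cite{DP,FW} in balls. See \cite{JZZ} for general positive solutions on the line.

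The second problem is the Liouville property. For $k=4/N$ the positive entire solutions of \eqref{eq} were classified by Frank, K\"onig and Tang \cite{FKT} in the energy class (see also \cite{FS}), and by Chen and Zhou \cite{CZ} among Dini continuous functions in $L^1_0(\R^N)$. For $k\ne4/N$, \cite{CZ} proves nonexistence under the assumptions $u\in L^2$ and $u^2\log u\in L^1$, which are needed there for a Pohozaev identity. We show that these assumptions can be dropped if $k<4/N$, and cannot be dropped if $k>4/N$. This gives the full analogue of the Gidas--Spruck theorem \cite{GS}.

\begin{theorem}\label{thm:entire}
Let $k>0$. Equation \eqref{eq} has a nontrivial nonnegative distributional solution $u\in L^\infty_{\rm loc}(\R^N)\cap L^1_0(\R^N)$ in $\R^N$ if and only if $k\ge4/N$. For each such $k$ there is a continuous, positive, radially nonincreasing solution with $u(x)\le C|x|^{-2/k}$.
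\end{theorem}

The third problem concerns star-shaped sets. Sen \cite{Sen} proved that $\LD u=ku\log|u|$ has no nontrivial bounded weak Dirichlet solution in bounded strictly star-shaped $C^{1,1}$ domains if $k>4/N$, and left the case $k=4/N$ open. We answer this question for nonnegative solutions.

\begin{theorem}\label{thm:star}
Let $k\ge4/N$ and let $\Omega$ be a bounded open set, star-shaped with respect to one of its points. Then every distributional solution $u\in C(\R^N)$ of \eqref{dir} is zero. If $\Omega$ is of class $C^{1,1}$, the same holds for every bounded weak solution.
\end{theorem}

The main new ingredient is Proposition \ref{prop:ext}: if $\phi$ is a radial Dirichlet eigenfunction of $\LD-V$ in a ball, and $V$ is radially nonincreasing, then $\LD\phi$ vanishes at no point outside the closed ball. It plays the part of the Hamiltonian monotonicity formula of \cite{CS,FLS}, but uses no extension problem and no count of nodal sets. It allows us to compare one solution of \eqref{dir} with all the enlargements of another. The nonexistence results are proved by moving spheres \cite{LZ}, in the direct form of \cite{CLZ}. We do not treat sign-changing solutions, nondegeneracy, or the classification of entire solutions for $k>4/N$.

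Section \ref{sec:pre} fixes the setting. Section \ref{sec:linear} contains the linear results. Nonexistence is proved in Section \ref{sec:non}, uniqueness in Section \ref{sec:uni}, and existence in Section \ref{sec:ex}. Appendix \ref{app} deals with continuity, and shows that the pointwise solutions of \cite{CZ} are covered by Theorem \ref{thm:entire}.

\section{Function spaces, notation and preliminaries}\label{sec:pre}

We write $B=B_1(0)$, $j(z)=c_N|z|^{-N}\chi_{B^c}(z)$ and $f(t)=kt\log t$, with $f(0)=0$. The function $f$ is convex. Set
\begin{align*}
\E(\varphi,\psi)&=\frac{c_N}2\iint_{|x-y|<1}\frac{(\varphi(x)-\varphi(y))(\psi(x)-\psi(y))}{|x-y|^N}\,dxdy,\\
\E_L(\varphi,\psi)&=\E(\varphi,\psi)-\int(j*\varphi)\psi\,dx+\rho_N\int\varphi\psi\,dx .
\end{align*}
For a bounded open set $\Omega$, $\HH(\Omega)$ is the space of $\varphi\in L^2(\R^N)$ that vanish outside $\Omega$ and have $\E(\varphi,\varphi)<\infty$. It is a Hilbert space with the product $\E$, compactly embedded in $L^2(\Omega)$, and $C_c^\infty(\Omega)$ is dense in it if $\Omega$ is Lipschitz \cite[Section 3]{CW}. The form $\E_L-\E$ is bounded on $L^2(\Omega)$. By definition,
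\begin{equation}\label{disjoint}
\E_L(\varphi,\psi)=-c_N\iint\frac{\varphi(x)\psi(y)}{|x-y|^N}\,dxdy\qquad\text{if }\varphi\psi=0\text{ a.e.}
\end{equation}
In the unit ball, \cite[Proposition 3.2]{CW} reads
\begin{equation}\label{formball}
\E_L(\varphi,\varphi)=\frac{c_N}2\iint_{B\times B}\frac{(\varphi(x)-\varphi(y))^2}{|x-y|^N}\,dxdy+\int_B\big(\rho_N-\log(1-|x|^2)\big)\varphi^2\,dx .
\end{equation}
The weight is computed in polar coordinates about $x$, since $x$ cuts each chord into two segments whose lengths have product $1-|x|^2$. A function of $L^2(B)$, extended by zero, lies in $\HH(B)$ exactly when the right side of \eqref{formball} is finite.

Beckner's logarithmic Sobolev inequality \cite{Be} (see also \cite{HS}) states that $\frac2N\int\varphi^2\log\varphi^2\le\E_L(\varphi,\varphi)+C_N$ for $\varphi\in\HH(\Omega)$ with $\|\varphi\|_2=1$. Combined with Jensen's inequality, it gives, for measurable $V$ and $\varphi\in\HH(\Omega)\setminus\{0\}$,
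\begin{equation}\label{entropy}
\int V\varphi^2\,dx\le\E_L(\varphi,\varphi)+\Big(C_N+\frac2N\log\int_{\{\varphi\ne0\}}e^{NV/2}\,dx\Big)\|\varphi\|_2^2 .
\end{equation}
Taking $V=\frac4N\log_+u$, we see that $\varphi\mapsto\int f(u)\varphi$ is continuous on $\HH(\Omega)$ for $0\le u\in\HH(\Omega)$. Finally, $L^1_0(\R^N)$ is the space of $u$ with $\int|u|(1+|x|)^{-N}dx<\infty$.

\begin{definition}
A \emph{weak solution} of \eqref{dir} is a nonnegative $u\in\HH(\Omega)$ with $\E_L(u,\varphi)=\int f(u)\varphi$ for all $\varphi\in\HH(\Omega)$. A function $u\in L^1_0(\R^N)$ is a \emph{distributional solution} of $\LD u=g$ in $\Omega$ if $\int u\LD\varphi=\int g\varphi$ for all $\varphi\in C_c^\infty(\Omega)$.
\end{definition}

We shall use the following boundary regularity result, see \cite[Theorem 1.11]{CW} and \cite{HLS}.

\begin{proposition}\label{prop:bdry}
Let $\Omega$ be a bounded $C^{1,1}$ domain. If $u\in\HH(\Omega)$ is bounded and solves $\LD u=g$ weakly in $\Omega$, with $g\in L^\infty(\Omega)$, then $u\in C(\R^N)$.
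\end{proposition}

A change of variables gives
\begin{equation}\label{scaling}
\LD[u(\lambda\,\cdot)]=(\LD u)(\lambda\,\cdot)+2\log\lambda\;u(\lambda\,\cdot).
\end{equation}
Hence, if $u$ solves \eqref{eq} in $\Omega$, then $\lambda^{2/k}u(\lambda\,\cdot)$ solves it in $\lambda^{-1}\Omega$. Since the Poisson kernel has mass one, we also have, for $N\ge1$, $e\in\Sp$ and $r\ne\varrho$,
\begin{equation}\label{mean}
c_N\int_{\Sp}\frac{d\theta}{|re-\varrho\theta|^N}=\frac{2}{\max\{r,\varrho\}^{N-2}\,|r^2-\varrho^2|}.
\end{equation}

\section{Antisymmetric maximum principles and radial eigenfunctions}\label{sec:linear}

\subsection{Reflections in hyperplanes}

Let $H$ be an open half-space and let $\bar x$ be the reflection of $x$ in $\partial H$. Part (i) of the next lemma is the estimate behind the antisymmetric weak maximum principle of Pollastro and Soave \cite[Proposition 3.1]{PS}, which goes back to \cite{FJ}. Part (ii) is a form of the antisymmetric strong maximum principle of \cite{PS} that requires neither continuity nor a bounded potential.

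\begin{lemma}\label{lem:planes}
Let $w\in\HH(B_R)$, for some $R>0$, satisfy $w(\bar x)=-w(x)$.
\begin{enumerate}
\item[(i)] The function $\varphi=w_-\chi_H$ lies in $\HH(B_R)$, and $\E_L(\varphi,\varphi)\le-\E_L(w,\varphi)$.
\item[(ii)] Let $w\ge0$ in $H$ and let $\Sigma\subset H$ be bounded and open. Assume that $\E_L(w,\varphi)=\int g\varphi$ for all bounded $\varphi\in\HH(\Sigma)$, where $g\in L^1(\Sigma)$ vanishes a.e.\ on $\{w=0\}$. Then $w>0$ a.e.\ in $\Sigma$, or $w\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $x\in H$ and $y\notin H$ we have $2w(x)=(w(x)-w(y))+(w(x)-w(\bar y))$ and $|x-\bar y|\le|x-y|$. Thus $w\chi_H$, and with it $\varphi$, lies in $\HH(B_R)$. Put $J(x,y)=c_N(|x-y|^{-N}-|x-\bar y|^{-N})$, which is positive on $H\times H$. As $(w+\varphi)\varphi=0$, \eqref{disjoint} gives
\[
-\E_L(w+\varphi,\varphi)=\iint_{H\times H}\varphi(x)\Big(w_+(y)J(x,y)+\frac{c_N\varphi(y)}{|x-\bar y|^N}\Big)dxdy\ge0 .
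\]

(ii) For $\varphi$ with compact support in $H$, reflecting the integrals over $H^c$ gives
\[
\E_L(w,\varphi)=\frac12\iint_{H\times H}(w(x)-w(y))(\varphi(x)-\varphi(y))J\,dxdy+\int_Hm_Hw\varphi\,dx,
\]
where
\[
m_H(x)=\rho_N+c_N\int_H\Big(\frac{1+\chi_{B_1(x)}(\bar y)}{|x-\bar y|^N}-\frac{\chi_{B_1(x)^c}(y)}{|x-y|^N}\Big)dy
\]
is locally bounded in $H$. Let $E=H\cap\{w=0\}$. Take $\varphi=\eta\gamma_\eps$, with $0\le\eta\in C_c^\infty(\Sigma)$ and $\gamma_\eps=(1-w/\eps)_+$, so that $\gamma_\eps\to\chi_E$ in $H$ as $\eps\to0$. Both $\int g\varphi$ and $\int m_Hw\varphi$ tend to zero. In the double integral write
\[
\varphi(x)-\varphi(y)=\eta(x)(\gamma_\eps(x)-\gamma_\eps(y))+\gamma_\eps(y)(\eta(x)-\eta(y)).
\]
The first term gives a nonpositive integrand. The second gives an integrand dominated by $|w(x)-w(y)||\eta(x)-\eta(y)|J\in L^1$. By Fatou's lemma and dominated convergence,
\[
0\le-\int_E\eta(x)\int_Hw(y)J(x,y)\,dydx .
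\]
Since $\eta$ is arbitrary, $|E\cap\Sigma|=0$ or $w\equiv0$.
\end{proof}

\subsection{Reflections in spheres}

Inversions centred at the origin become reflections on the cylinder $\Cy=\R\times\Sp$; see \cite{FS} for the conformal Logarithmic Laplacian on $\Cy$. To $z=(s,\theta)\in\Cy$ we associate $x=e^s\theta$, and to $u$ the function $Y(z)=e^{Ns/2}u(x)$. Define
\[
PY(z)=\int_\Cy(Y(z)-Y(z'))K(z,z')\,dz',\qquad K(z,z')=\frac{c_N}{(2\cosh(s-s')-2\theta\cdot\theta')^{N/2}} .
\]
By \eqref{scaling}, $\LD|x|^{-N/2}=(\kappa-2\log|x|)|x|^{-N/2}$ for $x\neq0$, with a constant $\kappa=\kappa(N)$. Inserting $u=|x|^{-N/2}Y$ in \eqref{pointwise}, we get
\[
e^{Ns/2}\LD u=PY+(\kappa-2s)Y .
\]
By duality this holds in distributions for $u\in L^1_0(\R^N)$, that is, for $e^{-N|s|/2}Y\in L^1(\Cy)$. Thus \eqref{eq} becomes
\begin{equation}\label{cyl}
PY=(k\log Y+\beta s-\kappa)Y,\qquad\beta=2-\frac{kN}2 .
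\end{equation}
By \eqref{mean}, the integral of $K(z,\cdot)$ over a half-cylinder at distance $d>0$ from $z$ is
\[
\Theta(d)=\int_d^\infty\frac{2e^{-Ns/2}}{1-e^{-2s}}\,ds .
\]
Note that $\Theta>0$ and $\Theta(0^+)=+\infty$.

\begin{lemma}\label{lem:touch}
Let $W\in C(\Cy)$, with $e^{-N|s|/2}W\in L^1(\Cy)$, have a local minimum at $z_0$. If $PW=G$ in distributions near $z_0$, with $G$ continuous, then
\[
G(z_0)\le\int_\Cy(W(z_0)-W(z))K(z_0,z)\,dz .
\]
\end{lemma}

\begin{proof}
We may assume $W(z_0)=0$. Let $0\le\chi\le1$ be a smooth cut-off function, equal to $1$ near $z_0$ and supported where $W\ge0$. Near $z_0$, $P(\chi W)$ is the continuous function $\tilde G=G+\int(1-\chi(z'))W(z')K(\cdot,z')\,dz'$. It suffices to prove $\tilde G(z_0)\le0$, since we can then shrink $\chi$ and use monotone convergence.

Otherwise $P(\chi W)>c>0$ in a neighbourhood $O$ of $z_0$. Choose $\eta\in C_c^\infty(O)$ with $\eta(z_0)>0$ and $|P\eta|<c$. Mollify $\chi W$ by averaging over small translations and rotations of $\Cy$, which commute with $P$. This gives a smooth $w\ge0$ with $w(z_0)<\eta(z_0)$ and $Pw>c$ on $\operatorname{supp}\eta$. Then $w-\eta$ has a negative global minimum at a point of $\operatorname{supp}\eta$. There $P(w-\eta)\le0$, a contradiction.
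\end{proof}

For $\lambda\in\R$ write $z^\lambda=(2\lambda-s,\theta)$ and $W_\lambda(z)=Y(z^\lambda)-Y(z)$.

\begin{lemma}[Antisymmetric maximum principle on the cylinder]\label{lem:spheres}
Let $0\le u\in C(\R^N)\cap L^1_0(\R^N)$, $u\not\equiv0$, be a distributional solution of \eqref{eq} in an open set $\Omega$. Then $u>0$ in $\Omega$.

Moreover, let $H$ be $\{s<\lambda\}$ or $\{s>\lambda\}$. Assume that $W_\lambda$ attains a negative minimum over $H$ at $z=(s,\theta)$, and that $z$ and $z^\lambda$ correspond to points of $\Omega$. Then
\begin{equation}\label{minimum}
2\beta(\lambda-s)Y(z^\lambda)+I_\lambda(z)\le\big(m(z)-2\Theta(|s-\lambda|)\big)\,|W_\lambda(z)|,
\end{equation}
where $m(z)=k\log u(e^s\theta)+2s+k-\kappa$ and
\[
I_\lambda(z)=\int_H\big(W_\lambda(z')-W_\lambda(z)\big)\big(K(z,z')-K(z^\lambda,z')\big)\,dz'\ge0 .
\]
\end{lemma}

\begin{proof}
If $u$ vanishes at a point of $\Omega$, place the origin elsewhere and apply Lemma \ref{lem:touch} to $Y$. We obtain $\int YK(z_0,\cdot)\le0$, so $u\equiv0$. This proves the first claim.

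Near $z$, equation \eqref{cyl} gives $PW_\lambda=G$ with $G$ continuous. By the convexity of $f$,
\begin{align*}
G(z)&=f(Y(z^\lambda))-f(Y(z))+(\beta s-\kappa)W_\lambda(z)+2\beta(\lambda-s)Y(z^\lambda)\\
&\ge m(z)W_\lambda(z)+2\beta(\lambda-s)Y(z^\lambda).
\end{align*}
Lemma \ref{lem:touch} and the antisymmetry of $W_\lambda$ give $G(z)\le2\Theta(|s-\lambda|)W_\lambda(z)-I_\lambda(z)$, and \eqref{minimum} follows. Finally, $K(z,z')>K(z^\lambda,z')$ for $z,z'\in H$.
\end{proof}

\subsection{A non-vanishing property of radial eigenfunctions}

In this subsection radial functions are regarded as functions of $t=|x|^2$, and $a=N/2-1$. Thus $c_N\int_B\phi\,dx=\int_0^1\phi\,t^a\,dt$. For radial $\phi\in\HH(B)$ and $b=|x|^2>1$, formula \eqref{mean} gives
\begin{equation}\label{outside}
\LD\phi(x)=-c_N\int_B\frac{\phi(y)}{|x-y|^N}\,dy=-b^{-a}\int_0^1\frac{\phi(t)\,t^a}{b-t}\,dt .
\end{equation}
If this quantity vanishes, the primitive of the last integrand provides a useful test function.

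\begin{lemma}\label{lem:key}
Let $b>1$, $h(t)=(b-t)^{-1}$, and let $\phi\in\HH(B)$ be radial. Set $T(t)=\int_0^th(\tau)\phi(\tau)\tau^a\,d\tau$ and assume $T(1)=0$. Then $hT$, extended by zero, is a bounded element of $\HH(B)$, and
\[
c_N\,\E_L(\phi,hT)\le-\int_0^1hT^2\,dt .
\]
\end{lemma}

\begin{proof}
We have $|T|\le C\|\phi\|_2$ and $|\nabla_xT|\le C|\phi|$. So $\phi\mapsto hT$ is bounded from the radial functions of $L^2(B)$ to $H^1(B)$. Extension by zero maps $H^1(B)$ boundedly into $H^{1/4}(\R^N)$, and hence into $\HH(B)$. Radial functions in $C_c^\infty(B\setminus\{0\})$ are dense among the radial functions of $\HH(B)$, since a smooth function can be cut off near the origin with a small error in $H^{1/4}$. The condition $T(1)=0$ is restored by adding a small multiple of a fixed bump function. We may therefore assume $T\in C_c^\infty(0,1)$.

By \eqref{formball} and \eqref{mean}, for radial $\zeta\in C_c^\infty(B)$,
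\[
\LD\zeta(t)=\int_0^1\frac{\zeta(t)-\zeta(\tau)}{|t-\tau|}\big(\min\{1,\tau/t\}\big)^a\,d\tau+(\rho_N-\log(1-t))\zeta(t).
\]
Since $1-h(\tau)/h(t)=(t-\tau)/(b-\tau)$, it follows that
\[
\frac{\LD(hT)}{h}(t)=\int_0^1(T(t)-T(\tau))\,q(t,\tau)\,d\tau+p(t)T(t),
\]
where
\begin{gather*}
q(t,\tau)=\Big(\frac\tau t\Big)^a\Big(\frac1{t-\tau}-\frac1{b-\tau}\Big)\quad(\tau<t),\qquad
q(t,\tau)=\frac1{\tau-t}+\frac1{b-\tau}\quad(\tau>t),\\
p(t)=\rho_N-\log(1-t)+\int_0^1\frac{t\sigma^a}{b-\sigma t}\,d\sigma-\int_t^1\frac{d\tau}{b-\tau}.
\end{gather*}
Now $c_N\E_L(\phi,hT)=\int_0^1T'\,h^{-1}\LD(hT)\,dt$. For fixed $\tau$ we integrate by parts in $t$, using $2T'(t)(T(t)-T(\tau))=\partial_t(T(t)-T(\tau))^2$. There is no contribution from $t=\tau$, and we obtain
\begin{equation}\label{identity}
-2c_N\E_L(\phi,hT)=\iint_{0<\tau<t<1}(T(t)-T(\tau))^2S(t,\tau)\,d\tau dt+\int_0^1ZT^2\,dt .
\end{equation}
Here, with $\sigma=\tau/t$,
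\begin{align*}
S(t,\tau)&=\partial_1q(t,\tau)+\partial_1q(\tau,t)=\frac1{(t-\tau)^2}\Big(1-\sigma^a-a\sigma^a(1-\sigma)\frac{b-t}{b-\tau}\Big),\\
Z(t)&=q(0,t)-q(1,t)+p'(t)\ge\frac1t+\frac{1-t^a}{1-t}+\frac{2+t^a}{b-t}.
\end{align*}
In the last line we used that the first integral in $p$ increases with $t$. We must show that \eqref{identity} is at least $2\int hT^2dt$.

\medskip
\textbf{Case 1: $N\ge2$.} Here $a\ge0$, so $\sigma^a(1+a(1-\sigma))\le(\sigma e^{1-\sigma})^a\le1$. Hence $S\ge0$. Also $Z\ge2h$, and we are done.

\medskip
\textbf{Case 2: $N=1$.} Here $a=-1/2$. With $t=r^2$ and $\tau=\varrho^2$ one finds
\[
S=-\frac{M(r,\varrho)}{2r\varrho},\qquad M(r,\varrho)=\frac1{(r+\varrho)^2}+\frac1{b-\min\{r,\varrho\}^2}.
\]
The kernel $M$ is positive semidefinite, because
\[
M(r,\varrho)=\int_0^\infty\xi e^{-\xi r}e^{-\xi\varrho}\,d\xi+\frac1b+\int_0^1\chi_{\{\xi<r\}}\chi_{\{\xi<\varrho\}}\frac{2\xi\,d\xi}{(b-\xi^2)^2}.
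\]
Therefore the double integral in \eqref{identity} equals
\begin{align*}
-\int_0^1\!\!\int_0^1\big(T(r^2)-T(\varrho^2)\big)^2M\,d\varrho dr
&\ge-2\int_0^1T(r^2)^2\int_0^1M(r,\varrho)\,d\varrho\,dr\\
&\ge-2\int_0^1T(r^2)^2\Big(\frac1r-\frac1{1+r}+\frac1{b-r^2}\Big)dr .
\end{align*}
On the other hand,
\[
\int_0^1ZT^2\,dt\ge2\int_0^1T(r^2)^2\Big(\frac1r-\frac1{1+r}+\frac{2r+1}{b-r^2}\Big)dr .
\]
The sum of the two lower bounds is $2\int_0^1hT^2dt$.
\end{proof}

Let $\omega(x)=1-\log(1-|x|^2)$. We call $V:B\to\R$ \emph{admissible} if it is radial, radially nonincreasing, and
\begin{equation}\label{adm}
-C\omega(x)\le V(x)\le C+\gamma\log\frac1{|x|}\qquad\text{for some }C>0,\ \gamma\in(0,2).
\end{equation}
Set $Q_V(\varphi,\psi)=\E_L(\varphi,\psi)-\int V\varphi\psi$. By \eqref{formball}, and by \eqref{entropy} applied to $\gamma'\log(1/|x|)$ with $\gamma<\gamma'<2$, the form $Q_V$ is continuous on $\HH(B)$ and
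\begin{equation}\label{coercive}
Q_V(\varphi,\varphi)\ge c\,\E(\varphi,\varphi)-C'\|\varphi\|_2^2,
\end{equation}
with $c,C'>0$ depending only on $N,C,\gamma$. So its restriction to radial functions has eigenvalues $\mu_1(V)\le\mu_2(V)\le\dots$, counted with multiplicity and given by the min-max principle.

\begin{proposition}[Non-vanishing outside the ball]\label{prop:ext}
Let $V$ be admissible and let $\phi\ne0$ be a radial eigenfunction of $Q_V$. Then $\LD\phi(x)\ne0$ for every $|x|>1$. In particular, $\mu_1(V)<\mu_2(V)<\mu_3(V)<\dots$
\end{proposition}

\begin{proof}
Let $\mu$ be the eigenvalue, and suppose $\LD\phi(x)=0$ with $b=|x|^2>1$. By \eqref{outside}, Lemma \ref{lem:key} applies. Testing with $hT$, we get
\[
\int_0^1(V+\mu)TT'\,dt=c_N\E_L(\phi,hT)\le-\int_0^1hT^2\,dt .
\]
Since $T(0)=T(1)=0$ and $V$ is nonincreasing, the left side is nonnegative. For bounded $V$ this is an integration by parts. The general case follows by truncation, as $VT'\in L^1(0,1)$. Hence $T=0$ and $\phi=0$, a contradiction.

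An eigenspace of dimension at least two would contain some $\phi\neq0$ with $\LD\phi(2e_1)=0$.
\end{proof}

By \eqref{disjoint}, $Q_V(|\varphi|,|\varphi|)\le Q_V(\varphi,\varphi)$. As $\mu_1(V)$ is simple, its eigenfunctions do not change sign. Moreover, \eqref{outside} is continuous in $b$. We can thus fix the first two radial eigenfunctions $\phi_1^V,\phi_2^V$ by requiring
\begin{equation}\label{signs}
\|\phi_i^V\|_2=1,\qquad\phi_1^V\ge0,\qquad\LD\phi_2^V>0\ \text{ in }\{|x|>1\}.
\end{equation}

\begin{lemma}\label{lem:cont}
Let $V_n$ and $V$ be admissible with the same constants in \eqref{adm}, and let $V_n\to V$ a.e. Then $\mu_i(V_n)\to\mu_i(V)$ and $\phi_i^{V_n}\to\phi_i^V$ in $L^2(B)$, for $i=1,2$.
\end{lemma}

\begin{proof}
Dominated convergence and the min-max principle give $\limsup\mu_i(V_n)\le\mu_i(V)$. By \eqref{coercive}, any subsequence has a further subsequence along which $\mu_i(V_n)\to\nu_i$, and $\phi_i^{V_n}\to\psi_i$ weakly in $\HH(B)$ and strongly in $L^2(B)$. Since $V_n\to V$ in $L^2(B)$, testing with smooth functions shows that $\psi_1,\psi_2$ are orthonormal eigenfunctions of $Q_V$, with eigenvalues $\nu_1\le\nu_2$. Hence $\nu_i=\mu_i(V)$ and $\psi_i=\pm\phi_i^V$. The conditions \eqref{signs} select the plus sign.
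\end{proof}

\section{Nonexistence in the whole space and in star-shaped sets}\label{sec:non}

\begin{proof}[Proof of Theorem \ref{thm:entire}: nonexistence for $k<4/N$]
Let $u$ be a nontrivial solution. It is continuous by Lemma \ref{lem:reg} and positive by Lemma \ref{lem:spheres}. Here $\beta>0$. Consider the closed set
\[
\mathcal G=\{\lambda\in\R:\ W_\lambda\ge0\text{ in }\{s<\lambda\}\}.
\]
We claim that $\mathcal G=\R$.

Fix $\Lambda\in\R$ and let $\lambda\le\Lambda$, $\lambda\notin\mathcal G$. We have $W_\lambda=0$ for $s=\lambda$, and $W_\lambda\ge-Y\to0$ uniformly as $s\to-\infty$. So $W_\lambda$ attains a negative minimum over $\{s<\lambda\}$ at some $z_\lambda=(s_\lambda,\theta_\lambda)$. The left side of \eqref{minimum} is positive, and $u$ is bounded in $B_{e^\Lambda}$. Therefore
\begin{equation}\label{loc}
0<2\Theta(\lambda-s_\lambda)\le m(z_\lambda)\le2s_\lambda+C_\Lambda\le 2\Lambda+C_\Lambda .
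\end{equation}
Thus $s_\lambda\ge-C_\Lambda/2$ and $\lambda-s_\lambda\ge d_\Lambda>0$. In particular, $\mathcal G$ contains all sufficiently negative numbers.

Suppose that $\lambda_n\notin\mathcal G$ and $\lambda_n\to\lambda\in\mathcal G$. Along a subsequence, $z_{\lambda_n}\to z=(s,\theta)$ with $s<\lambda$, and $W_{\lambda_n}(z_{\lambda_n})\to W_\lambda(z)=0$. By \eqref{minimum} and \eqref{loc}, $2\beta(\lambda-s)Y(z^\lambda)\le0$, which is false. So $\mathcal G$ is open, and the claim follows.

The claim says that $Y$ is nondecreasing in $s$. As the origin is arbitrary, $r\mapsto r^{N/2}u(x_0+r\theta)$ is nondecreasing for all $x_0$ and $\theta$. Given $x\ne y$, take $\theta=(y-x)/|y-x|$ and $x_0=x-r\theta$. Then
\[
r^{N/2}u(x)\le(r+|y-x|)^{N/2}u(y),
\]
and $r\to\infty$ gives $u(x)\le u(y)$. Hence $u$ is a positive constant, which does not belong to $L^1_0(\R^N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
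By Proposition \ref{prop:bdry}, it suffices to prove the first statement. Let $\Omega$ be star-shaped with respect to $0\in\Omega$, let $\Omega\subset B_{e^\Lambda}$, and suppose $u\not\equiv0$. Then $Y>0$ exactly in the set $D\subset\{s<\Lambda\}$ corresponding to $\Omega\setminus\{0\}$, and $m\le C$ in $D$. Here $\beta\le0$. This time we set
\[
\mathcal G=\{\lambda\in\R:\ W_\lambda\ge0\text{ in }\{s>\lambda\}\},
\]
which is closed and contains $[\Lambda,\infty)$.

If $\lambda\notin\mathcal G$, then $W_\lambda$ attains a negative minimum over $\{s>\lambda\}$ at a point $z_\lambda\in D$. The reflection of this point lies in $D$, because $\Omega$ is star-shaped. Since $\beta(\lambda-s_\lambda)\ge0$, \eqref{minimum} gives
\[
2\Theta(s_\lambda-\lambda)\le C,\qquad I_\lambda(z_\lambda)\le C|W_\lambda(z_\lambda)| .
\]
Suppose that $\lambda_n\notin\mathcal G$ and $\lambda_n\to\lambda\in\mathcal G$. By the first inequality, along a subsequence $z_{\lambda_n}\to z\in\{s>\lambda\}$, and $W_\lambda(z)=0$. By the second one and Fatou's lemma, $I_\lambda(z)=0$, so $W_\lambda\equiv0$. But for large $s$ we have $W_\lambda(s,\theta)=Y(2\lambda-s,\theta)>0$.

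Hence $\mathcal G$ is open, and $\mathcal G=\R$. Then $Y(s,\theta)\le Y(2\lambda-s,\theta)\to0$ as $\lambda\to-\infty$, a contradiction.
\end{proof}

\section{Uniqueness in the ball}\label{sec:uni}

By scaling we may take $\Omega=B$. From now on $u(r)$ denotes the value of a radial function at $|x|=r$.

The symmetry theorem of \cite{PS} concerns continuous solutions and locally Lipschitz nonlinearities, so we first give a version suited to \eqref{dir}. We follow the scheme of \cite{BN,PS}. The use of the logarithmic Sobolev inequality to handle weak solutions is due to \cite{FKT}.

\begin{lemma}\label{lem:sym}
Let $0<k<4/N$ and let $u$ be a nontrivial weak solution of \eqref{dir} in $B$. Then $u$ is radial and radially nonincreasing, and $c\,\omega^{-2}\le u\le C|x|^{-N/2}$ in $B$ for some $c,C>0$.
\end{lemma}

\begin{proof}
Fix $e\in\Sp$. For $\lambda\in(0,1)$ let $\Sigma_\lambda=B\cap\{x\cdot e>\lambda\}$, let $\bar x$ be the reflection in $\{x\cdot e=\lambda\}$, and put $w_\lambda(x)=u(\bar x)-u(x)$. Then $\LD w_\lambda=f(u+w_\lambda)-f(u)$ weakly in $\Sigma_\lambda$, and $w_\lambda\ge0$ in the rest of $\{x\cdot e>\lambda\}$. Let $D_\lambda=\Sigma_\lambda\cap\{w_\lambda<0\}$ and $\varphi=|w_\lambda|\chi_{D_\lambda}$. By Lemma \ref{lem:planes}(i) and convexity,
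\[
\E_L(\varphi,\varphi)\le\int_{D_\lambda}k(1+\log u)\varphi^2\,dx .
\]
If $|D_\lambda|>0$, then \eqref{entropy} gives $\int_{D_\lambda}u^{kN/2}\ge c(N,k)>0$. Since $u^{kN/2}\in L^1$, there is $\delta>0$ such that, for every $\lambda$, either $|D_\lambda|=0$ or $|D_\lambda|\ge\delta$. Consequently
\[
\lambda_*=\inf\{\lambda\in(0,1):\ |D_\nu|=0\text{ for all }\nu\in[\lambda,1)\}<1 .
\]
Suppose $\lambda_*>0$. As $\lambda\mapsto w_\lambda$ is continuous in $L^2$, we have $|D_{\lambda_*}|=0$. If $w_{\lambda_*}\equiv0$, then $u$ vanishes on an open subset of $B$, and a nonnegative test function supported there gives $u\equiv0$ by \eqref{disjoint}. So Lemma \ref{lem:planes}(ii) yields $w_{\lambda_*}>0$ a.e.\ in $\Sigma_{\lambda_*}$. Then $|D_\lambda|\to0$ as $\lambda\to\lambda_*$, so $|D_\lambda|=0$ near $\lambda_*$, a contradiction.

Thus $\lambda_*=0$ for every $e$. If $x,y\in B$ are Lebesgue points of $u$ with $|y|<|x|$, reflection in their bisecting hyperplane gives $u(x)\le u(y)$. Hence $u$ agrees a.e.\ with a radially nonincreasing function. The upper bound follows from $u\in L^2$.

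For the lower bound, test the equation with the indicator function of $A_r=B\setminus B_r$. By \eqref{formball},
\begin{align*}
\int_{A_r}\big((\rho_N-1+\omega)u-f(u)\big)\,dx&=c_N\int_{A_r}\int_{B_r}\frac{u(y)-u(x)}{|x-y|^N}\,dydx\\
&\ge c_N2^{-N}|A_r|\big(\|u\|_1-|B|u(r)\big).
\end{align*}
Suppose $u(r)\le\min\{1,\|u\|_1/(2|B|)\}$. Then the right side is at least $c|A_r|$, and the left side is at most $C\sqrt{u(r)}\int_{A_r}\omega\le C\sqrt{u(r)}\,\omega(r)|A_r|$. So $u(r)\ge c\,\omega(r)^{-2}$. For the other values of $r$ this bound is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}: uniqueness]
Let $u,v$ be nontrivial weak solutions in $B$. For $\lambda\in(0,1]$, the function $v_\lambda=\lambda^{2/k}v(\lambda\,\cdot)$ is a positive weak solution in $B_{1/\lambda}\supset B$. Set $v_0=0$. For $\lambda\in[0,1]$ define, in $B$,
\[
V_\lambda=\int_0^1f'\big(\xi u+(1-\xi)v_\lambda\big)\,d\xi,\qquad\text{so that}\qquad f(u)-f(v_\lambda)=V_\lambda(u-v_\lambda).
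\]
As $f'$ is increasing, $V_\lambda$ is radially nonincreasing. Lemma \ref{lem:sym} gives $v_\lambda\le C\lambda^{2/k-N/2}|x|^{-N/2}$, where $2/k>N/2$. Hence
\[
-C\omega\le k\log u=V_0\le V_\lambda\le C+\frac{kN}2\log\frac1{|x|},
\]
and the potentials $V_\lambda$ are admissible with uniform constants. If $\lambda_n\to\lambda$ in $[0,1]$, then $v_{\lambda_n}\to v_\lambda$ and $V_{\lambda_n}\to V_\lambda$ a.e. By Lemma \ref{lem:cont}, $\mu_2(V_\lambda)$ and $\phi_\lambda:=\phi_2^{V_\lambda}\in L^2(B)$ are continuous in $\lambda\in[0,1]$.

\medskip
\textbf{Step 1: $\mu_2(V_0)>0$.} The function $u$ is an eigenfunction of $Q_{V_0}$ with eigenvalue $0$. Being positive, it is not orthogonal to $\phi_1^{V_0}$. So $0=\mu_1(V_0)<\mu_2(V_0)$.

\medskip
\textbf{Step 2: the second eigenvalue stays positive.} Let $0<\lambda<1$. By \eqref{formball}, $v_\lambda\chi_B\in\HH(B)$, since $v_\lambda$ is bounded near $\partial B$. Test the equations of $u$ and $v_\lambda$ with $\phi_\lambda$, and apply \eqref{disjoint} to $v_\lambda\chi_{B^c}$. We get
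\[
\E_L(u,\phi_\lambda)=\int_Bf(u)\phi_\lambda\,dx,\qquad
\E_L(v_\lambda\chi_B,\phi_\lambda)+\int_{B^c}v_\lambda\LD\phi_\lambda\,dx=\int_Bf(v_\lambda)\phi_\lambda\,dx .
\]
Subtracting, and using the equation of $\phi_\lambda$ and \eqref{signs}, we find
\begin{equation}\label{main}
\mu_2(V_\lambda)\int_B(u-v_\lambda)\phi_\lambda\,dx=\int_{B_{1/\lambda}\setminus B}v_\lambda\,\LD\phi_\lambda\,dx>0 .
\end{equation}
So $\mu_2(V_\lambda)$ does not vanish on $(0,1)$. By Step 1 it is positive there, and then \eqref{main} gives $\int_B(u-v_\lambda)\phi_\lambda>0$. Since $v_\lambda\to v$ in $L^2$ as $\lambda\to1$, we conclude that
\[
\mu_2(V_1)\ge0,\qquad\int_B(u-v)\,\phi_2^{V_1}\,dx\ge0 .
\]

\medskip
\textbf{Step 3: exchanging $u$ and $v$.} The potential $V_1$ is symmetric in $u$ and $v$, and $\phi_2^{V_1}$ is determined by $V_1$ alone. Repeating the argument with the roles exchanged, we obtain $\int_B(u-v)\phi_2^{V_1}=0$.

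Suppose $u\ne v$. Then $u-v$ is a radial eigenfunction of $Q_{V_1}$ with eigenvalue $0\le\mu_2(V_1)<\mu_3(V_1)$, and it is orthogonal to $\phi_2^{V_1}$. So it is a multiple of $\phi_1^{V_1}$ and does not change sign. But testing the equation of each solution with the other one gives
\[
\int_Buv\,(\log u-\log v)\,dx=0 .
\]
This forces $u=v$, a contradiction.
\end{proof}

\section{Existence of radial solutions}\label{sec:ex}

One construction serves for all $k$. The results of Section \ref{sec:non} then decide whether it produces a solution in a ball or in $\R^N$.

\begin{proposition}\label{prop:profile}
For every $k>0$ there are $R\in(0,\infty]$ and a radially nonincreasing function $U$, continuous in $B_R$ and zero outside, such that
\[
U(0)=1,\qquad0\le U\le\min\{1,C|x|^{-2/k}\},
\]
and $U$ is a distributional solution of \eqref{eq} in $B_R$. If $R<\infty$, then $U$ is a weak solution of \eqref{dir} in $B_R$.
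\end{proposition}

\begin{proof}
\textbf{Step 1: first eigenfunctions.} Let $V$ be admissible and bounded, and let $\phi=\phi_1^V$. In the spirit of \cite{FJW}, we split the kernel at a scale $\delta\in(0,1)$. Put $j_\delta(z)=c_N\max\{|z|,\delta\}^{-N}$ and $C_\delta=\rho_N+2/N-2\log\delta$. Then
\[
\E_L(\varphi,\psi)=\E^\delta(\varphi,\psi)+C_\delta\int\varphi\psi\,dx-\int(j_\delta*\varphi)\psi\,dx,
\]
where $\E^\delta$ is defined like $\E$, with the nonnegative kernel $c_N|z|^{-N}-j_\delta(z)$.

For $\psi=\varphi\in L^2(B)$, the sum of the last two terms increases as $\delta\downarrow0$. Its limit is $\E_L(\varphi,\varphi)$ if $\varphi\in\HH(B)$, and $+\infty$ otherwise. By the Riesz and Hardy--Littlewood inequalities, symmetric decreasing rearrangement does not increase $Q_V$. As $\mu_1(V)$ is simple, $\phi$ is radially nonincreasing.

Next choose $\delta$ with $C_\delta\ge\|V+\mu_1(V)\|_\infty+1$, and test with $(\phi-\ell)_+$, where $\ell=\|j_\delta\|_2\ge j_\delta*\phi$. This gives $\int(\phi-\ell)_+^2\le0$. So $\phi$ is bounded in terms of $N$ and $\|V\|_\infty$. By Lemma \ref{lem:reg}, it has a modulus of continuity near $0$ that depends only on these quantities.

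\medskip
\textbf{Step 2: a truncated problem.} The radially nonincreasing functions $g:B\to[0,1]$ form a compact convex subset $\mathcal K$ of $L^2(B)$. Fix $\eps\in(0,1)$. To $g\in\mathcal K$ associate $V=k\log\max\{g,\eps\}$ and the function $\phi_1^V/\phi_1^V(0)\in\mathcal K$. This map is continuous by Lemma \ref{lem:cont} and Step 1. Schauder's theorem gives $g\in\mathcal K\cap\HH(B)$ with $g(0)=1$ and
\[
\LD g=(V+\mu)g\ \text{ in }B,\qquad V=k\log\max\{g,\eps\},\qquad\mu=\mu_1(V)\ge\mu_1(0).
\]
Fix a radial $\eta\in C_c^\infty(B)$ with $\|\eta\|_2=1$. For $r<1$, use $r^{-N/2}\eta(\cdot/r)$ as a competitor for $\mu_1(V)$. By \eqref{scaling},
\[
\mu\le\E_L(\eta,\eta)-2\log r-k\log\max\{g(r),\eps\}.
\]
Set $R_\eps=e^{\mu/2}\ge e^{\mu_1(0)/2}$ and $U_\eps=g(\cdot/R_\eps)$. Then, with $C$ independent of $\eps$,
\[
\LD U_\eps=kU_\eps\log\max\{U_\eps,\eps\}\ \text{ in }B_{R_\eps},\qquad U_\eps(0)=1,\qquad0\le U_\eps\le\min\{1,C|x|^{-2/k}\}.
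\]

\medskip
\textbf{Step 3: the limit.} By Helly's theorem, along a sequence $\eps\to0$ we have $R_\eps\to R\in(0,\infty]$ and $U_\eps\to U$ pointwise. By the upper bound, the convergence also holds in $L^1_0(\R^N)$. The right sides of the equations are bounded by $k/e$ in absolute value and converge to $f(U)$. So $U$ solves \eqref{eq} in $B_R$. By Lemma \ref{lem:reg}, the convergence is locally uniform in $B_R$. Thus $U$ is continuous there, and $U(0)=1$.

If $R<\infty$, the inequality $\E_L(U_\eps,U_\eps)\le0$ and Fatou's lemma give $U\in\HH(B_R)$. By density, $U$ is a weak solution.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:ball} and \ref{thm:entire}]
Let $U$ and $R$ be given by Proposition \ref{prop:profile}. If $k<4/N$, the nonexistence part of Theorem \ref{thm:entire} forces $R<\infty$. Rescaling $U$, we obtain a bounded nontrivial weak solution in any ball. Together with Section \ref{sec:uni}, this proves Theorem \ref{thm:ball}.

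If $k\ge4/N$, Theorem \ref{thm:star} forces $R=\infty$, and $U>0$ by Lemma \ref{lem:spheres}. This proves Theorem \ref{thm:entire}.
\end{proof}

\appendix

\section{Remarks on continuity and on pointwise solutions}\label{app}

Quantitative continuity estimates for zero-order operators are known, see \cite{KM}. We only need a qualitative statement, but for distributional solutions, so we include a proof.

\begin{lemma}\label{lem:reg}
Let $u\in L^\infty_{\rm loc}(\R^N)\cap L^1_0(\R^N)$.
\begin{enumerate}
\item[(i)] Let $0<r<R$, and let $\LD u=g\in L^\infty(B_R)$ in distributions in $B_R$. Then $u$ has a modulus of continuity in $B_r$ depending only on $N,r,R$ and on bounds for $\|g\|_\infty$, $\|u\|_{L^\infty(B_{R+1})}$ and $\|u\|_{L^1_0}$.
\item[(ii)] Let $u$ and $g$ be continuous in $\R^N$. If at every point the integral in \eqref{pointwise} converges absolutely and $\LD u=g$, then $\LD u=g$ in distributions.
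\end{enumerate}
\end{lemma}

\begin{proof}
Write $\LD u=\A u+\rho_Nu-j*u$. The operator $-\A$ generates a L\'evy process whose L\'evy measure $c_N|z|^{-N}\chi_B\,dz$ is infinite and absolutely continuous. Its transition probabilities are therefore absolutely continuous \cite[Theorem 27.7]{Sato}. Hence $(1+\A)^{-1}$ is the convolution with some $\Gamma\in L^1(\R^N)$. For $\eta\in C_c^\infty(B_R)$ we have $(1+\A)(\eta u)=F$, where
\[
F(x)=\eta(x)\big(g+(1-\rho_N)u+j*u\big)(x)+c_N\int_{B_1(x)}\frac{\eta(x)-\eta(y)}{|x-y|^N}\,u(y)\,dy
\]
is bounded and has compact support. This identity holds in distributions in case (i), and pointwise in case (ii), where $R$ is arbitrary.

(i) Taking Fourier transforms, $\eta u=\Gamma*F$. So $\|(\eta u)(\cdot+z)-\eta u\|_\infty\le\|F\|_\infty\|\Gamma(\cdot+z)-\Gamma\|_1$, and it remains to choose $\eta=1$ in $B_r$.

(ii) Now $F$ is continuous. Take $F_n\in C_c^\infty(\R^N)$ with $F_n\to F$ uniformly. The function $w_n=\eta u-\Gamma*F_n$ is continuous, vanishes at infinity, and satisfies $(1+\A)w_n=F-F_n$ pointwise. Evaluating at its extremal points gives $\|w_n\|_\infty\le\|F-F_n\|_\infty$. Thus $\eta u=\Gamma*F$, so $(1+\A)(\eta u)=F$ in distributions. This is equivalent to $\eta\LD u=\eta g$.
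\end{proof}

\end{document}
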